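\documentclass[11pt,oneside]{amsart}
\usepackage[width=5.5in,height=8.8in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\title[Arc-Connectedness in Arbitrary Subsets of the Plane]{The Complexity of Arc-Connectedness in Arbitrary Subsets of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Kh}{\widehat{K}}
\begin{document}
\sloppy
\begin{abstract}
We show that for an arbitrary subset $H$ of the plane, every Borel equivalence relation that is Borel reducible to arc-connectedness on $H$ is essentially hyperfinite. If $H$ is Borel or coanalytic, then arc-connectedness on $H$ is coanalytic and has a $\sigma(\boldsymbol{\Sigma}^1_1)$-measurable reduction to $E_0$. These bounds are sharp for $\sigma$-compact sets. In contrast with the Polish case, no planar Borel set has a most complex arc-connectedness relation.
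\end{abstract}
\maketitle

\section{Introduction}
For a set $H\subseteq\R^n$, the arc-connectedness relation $\approx_H$ is given by
$$x\approx_Hy\text{ iff some path }f\in C(\I,\R^n)\text{ from $x$ to $y$ satisfies }f(\I)\subseteq H,$$
where $\I$ is the unit interval. It is analytic when $H$ is Polish, that is, $G_\delta$. For other sets the condition $f(\I)\subseteq H$ costs a universal quantifier. Even for $\sigma$-compact $H$, the definition only shows that $\approx_H$ is $\boldsymbol{\Sigma}^1_2$, and in $\R^3$ nothing better is true.

Kunen and Starbird found a compact subset of $\R^3$ with a non-Borel arc component \cite{KS}, and Becker asked about the planar case \cite{Be}. Following work of Becker and Pol \cite{BP}, Debs and Saint Raymond proved that $\approx_H$ is Borel for every Polish $H\subseteq\R^2$ \cite{DSR1}. Uyar then showed that it is essentially hyperfinite, that is, Borel reducible to $E_0$ \cite{U2}. The Knaster continuum attains this bound \cite{U1}.

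In this paper, we remove the hypothesis that $H$ is Polish. Let $H$ be any subset of the plane. We prove that every Borel equivalence relation that is Borel reducible to $\approx_H$ is essentially hyperfinite, and that $\approx_H$ itself has a reduction to $E_0$ which is no harder to define than $\approx_H$ (Theorem \ref{upper}). We also find countably many Borel functions, each assigning a path to every pair of points, such that $x\approx_Hy$ iff one of the paths assigned to $(x,y)$ lies in $H$ (Theorem \ref{paths}). For a Borel set $H$, it follows that $\approx_H$ is coanalytic, that it has a $\sigma(\boldsymbol{\Sigma}^1_1)$-measurable reduction to $E_0$, and that it has a Borel reduction to $E_0$ exactly when it is Borel (Corollary \ref{cor}).

One cannot ask for a Borel reduction in all cases, since $\approx_H$ can be complete coanalytic for a $\sigma$-compact $H$. Nor can $E_0$ be replaced by a more complicated planar example: there is no $H\subseteq\R^2$ such that the relations of all $\sigma$-compact planar sets are Borel reducible to $\approx_H$ (Theorem \ref{nomax}).

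\textbf{Related Work.} Hevessy, Uyar and Vejnar \cite{HUV} extend \cite{U2} to other connectedness relations and to other Polish spaces. Our proof of Proposition \ref{markers} adapts the chains of crossing arcs used in these two papers. The arc metric of Section \ref{sec:paths}, and the idea of splitting an arc component into a separable core and arcs attached to it, come from the work of Debs and Saint Raymond \cite{DSR1,DSR2}, and we claim no novelty for Polish $H$. In that case the arcs in $H$ form a Borel set. Without this, the main task is to enclose the relevant arcs of $H$ in a Borel family that has the same geometric properties.

\section{Borel Equivalence Relations}

Our references are \cite{DJK} for equivalence relations and \cite{Ke} for descriptive set theory. Let $E$ be an equivalence relation on a standard Borel space $X$, and let $F$ be an equivalence relation on an arbitrary subset $Y$ of a Polish space. We write $E\leq_BF$ if there is a Borel map $f$ on $X$, with values in $Y$, which is a \textit{reduction}, meaning that $xEy$ iff $f(x)Ff(y)$.

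A Borel equivalence relation is \textit{smooth} if it is Borel reducible to equality on $\R$, and \textit{hyperfinite} if it is an increasing union of countably many Borel equivalence relations with finite classes. It is \textit{essentially hyperfinite} if it is Borel reducible to a hyperfinite one, or equivalently to the relation $E_0$ of eventual equality on $2^\N$. Smooth relations are essentially hyperfinite, and so is eventual equality on $\Omega^\N$ for countable $\Omega$. An $E_0$-invariant Borel function on a comeager Borel subset of $2^\N$ is constant on a comeager set. We shall also need the following known facts.

\begin{theorem}\label{facts}
Let $E$ be a Borel equivalence relation on $X$.
\begin{enumerate}[(i)]
\item If the $E$-classes are the components of a Borel graph of degree at most $2$, then $E$ is hyperfinite \cite[Theorem 6.6 and Remark 6.8]{KM}.
\item $E$ is hyperfinite iff it is essentially hyperfinite and has countable classes. In that case so is every Borel equivalence relation contained in $E$ \cite{DJK}.
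\item If $X$ is covered by countably many invariant Borel sets on which $E$ is essentially hyperfinite, then $E$ is essentially hyperfinite \cite[Lemma 2]{U2}.
\item If $E$ is not smooth, then $E_0\leq_BE$ \cite{HKL}.
\end{enumerate}
\end{theorem}

The Lusin--Novikov Theorem \cite[18.10]{Ke} says that a Borel set with countable sections has a Borel projection and is a countable union of graphs of Borel functions. The next lemma is a standard form of reflection.

\begin{lemma}\label{reflection}
Let $T$ be a standard Borel space, and let $R_n\subseteq T^{n+1}$ and $N_n\subseteq T^n$ be analytic for $n\geq1$. Let $B^*$ denote the smallest superset of $B\subseteq T$ such that $(t_1,\dots,t_n,t)\in R_n$ and $t_1,\dots,t_n\in B^*$ imply $t\in B^*$. If $B$ is analytic and
\begin{equation}\label{avoid}
(B^*)^n\cap N_n=\emptyset\quad\text{for all }n,
\end{equation}
then $B$ is contained in a Borel set $B'$ that equals $(B')^*$ and satisfies \eqref{avoid}.
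\end{lemma}
\begin{proof}
The set $B^*$ is analytic uniformly in $B$, so \eqref{avoid} is a $\boldsymbol{\Pi}^1_1$ on $\boldsymbol{\Sigma}^1_1$ property. By the First Reflection Theorem \cite[35.10]{Ke}, every analytic set with this property lies in a Borel set with this property. Starting from $B_0=B$, we can thus choose Borel sets $B_{k+1}\supseteq B_k^*$ satisfying \eqref{avoid}. Their union is as required.
\end{proof}

\section{Laminations}

Let $\K$ be the Polish space of nonempty compact subsets of $\R^2$. The set $\J\subseteq\K$ of arcs is Borel, and so is the map sending an arc to its set of endpoints \cite{BP}. The other points of an arc are its \textit{interior points}. A \textit{triod} is a union of three arcs that share one endpoint, the \textit{centre}, and are otherwise disjoint. A point $v$ is \textit{accessible} from a set $S$ if some arc $J$ with endpoint $v$ satisfies $J\setminus\{v\}\subseteq S$.

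We begin with a variant of Moore's triod theorem, in the spirit of Bagemihl's work on ambiguous points \cite{Ba}. We include a proof for completeness.

\begin{lemma}\label{three}
Let $S_1,S_2,S_3\subseteq\R^2$ be pairwise disjoint. Only countably many points outside $S_1\cup S_2\cup S_3$ are accessible from all three sets.
\end{lemma}
\begin{proof}
Let $v$ be such a point, with witnessing arcs $A_v^1,A_v^2,A_v^3$. Choose a small closed rational disc $B$ with $v$ in its interior, and shorten the arcs so that each meets $\partial B$ exactly at its other endpoint. These three endpoints are distinct, so they lie in pairwise disjoint arcs $I_1,I_2,I_3\subseteq\partial B$ taken from a fixed countable family.

Suppose that distinct points $v,w$ yield the same $B,I_1,I_2,I_3$. Join a point $u\notin B$ to $I_1,I_2,I_3$ by arcs $O_1,O_2,O_3$ that meet each other only at $u$ and meet $B$ only at their endpoints. The sets $Z_i=A_v^i\cup A_w^i\cup I_i\cup O_i$ intersect pairwise in $\{u,v,w\}$. Take an arc from $v$ to $w$ in $A_v^i\cup I_i\cup A_w^i$. As $Z_i\setminus\{v,w\}$ is arc-connected, we can join $u$ to its interior and obtain a triod in $Z_i$ with ends $u,v,w$. The three triods form a plane copy of $K_{3,3}$, which is impossible.
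\end{proof}

Taking for $S_i$ the union of the $i$-th legs without the centres, we recover Moore's Theorem \cite{Mo}: a family of pairwise disjoint triods in the plane is countable.

We call a family $\Lam\subseteq\J$ a \textit{lamination} if no finite union of members of $\Lam$ contains a triod, and every arc contained in such a union belongs to $\Lam$. For example, the arcs in a set without triods form a lamination. We write $x\sim y$ if $x=y$ or $x,y$ are the endpoints of a member of $\Lam$. This is an equivalence relation on $\R^2$, whose classes we call \textit{leaves}.

\textbf{Observations.} Call a connected union of finitely many members of $\Lam$ a \textit{piece}. A piece is a Peano continuum without triods, so it is an arc or a simple closed curve \cite[8.40]{Na}. Any finitely many points and members of $\Lam$ in a nondegenerate leaf lie in a single piece. In particular, at most two members of $\Lam$ have given endpoints. Hence $\sim$ is Borel if $\Lam$ is Borel, by the Lusin--Novikov Theorem.

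\begin{proposition}\label{markers}
Let $\Lam$ be a lamination. There is a set $M$ that meets every member of $\Lam$ and has countable intersection with every leaf. Every nondegenerate leaf is a countable union of members of $\Lam$. If $\Lam$ is Borel, then $M$ can be chosen Borel with ${\sim}|_M$ hyperfinite.
\end{proposition}
\begin{proof}
Fix disjoint closed rational discs $L,R$. A \textit{bridge} is a member of $\Lam$ with one endpoint in $L$, the other in $R$, and no interior point in $L\cup R$. Every member of $\Lam$ that meets both discs contains a bridge. Call two distinct bridges \textit{adjacent} if they share an endpoint, or if an endpoint of one is joined to an endpoint of the other by a member of $\Lam$ that misses $L$ or misses $R$.

Let $Q$ be a piece containing a bridge. The interiors of the bridges in $Q$ are components of $Q\setminus(L\cup R)$. They have diameter at least the distance between the discs, so there are finitely many. Removing them from $Q$ leaves finitely many points and arcs, which we call gaps. A gap contains no bridge, so two bridges in $Q$ that touch the same gap are adjacent. Therefore any two bridges in a leaf are connected in the adjacency graph.

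Given a bridge $I$ and finitely many of its neighbours, choose $Q$ to contain them and the arcs witnessing adjacency. A witnessing arc has its endpoints in $L\cup R$, so it would contain any bridge in $Q$ whose interior it met. Hence it lies in a gap. Since $I$ touches at most two gaps and each gap touches at most two bridges, $I$ has at most two neighbours. In particular, each leaf contains countably many bridges.

Let $M_{L,R}$ be the set of endpoints of bridges, and let $M$ be the union of these sets over all $L,R$. This set has the first two properties. In a nondegenerate leaf, the countably many members of $\Lam$ with endpoints in $M$ cover all points that are interior to some member of $\Lam$. At most two other points remain, because any three lie in a piece. So the leaf is a countable union of members of $\Lam$.

Now let $\Lam$ be Borel. By the Lusin--Novikov Theorem, the adjacency graph, the set $M_{L,R}$ and its $\sim$-saturation are Borel, and we can choose a bridge in the leaf of each point of this saturation in a Borel way. By Theorem \ref{facts}(i), $\sim$ is essentially hyperfinite on the saturation. Parts (iii) and (ii) of that theorem show that ${\sim}|_M$ is hyperfinite.
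\end{proof}

The following proposition is what replaces definability of the set. Its proof is a derivative argument of the kind used for open graph dichotomies.

\begin{proposition}\label{envelope}
For every $Z\subseteq\R^2$, there is a Borel lamination that contains all arcs in $Z$, except for those lying in a countable collection of arc components of $Z$.
\end{proposition}
\begin{proof}
Call $\mathcal{A}\subseteq\K$ \textit{small} if only countably many arc components of $Z$ contain an arc belonging to the closure $\overline{\mathcal{A}}$. Fix a triod $T$ and $n\geq1$. Let $W_n$ be the Polish space of tuples $w=(\tau,K_1,\dots,K_n)$, where $\tau:T\to\R^2$ is an embedding, $K_i\in\K$ and $\tau(T)\subseteq K_1\cup\dots\cup K_n$. Put $p_i(w)=K_i$. Call $U\subseteq W_n$ \textit{negligible} if $p_i(U)$ is small for some $i$.

We claim that $W_n$ is a countable union of negligible sets. Otherwise, remove from $W_n$ all open sets that are countable unions of negligible sets. By the Lindel\"of property, what remains is a nonempty closed set $W$ with no negligible nonempty relatively open subset. For $i,j\leq n$, consider the open set
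$$O_{ij}=\{(w,w')\in W^2:p_i(w)\cap p_j(w')=\emptyset\}.$$
Let $U,U'\subseteq W$ be nonempty and relatively open. Neither $p_i(U)$ nor $p_j(U')$ is small, so their closures contain arcs from two different arc components of $Z$. These arcs are disjoint, and so are all compact sets sufficiently close to them. Thus $O_{ij}$ meets $U\times U'$.

It follows that $O=\bigcap_{i,j}O_{ij}$ is dense and open in $W^2$. It misses the diagonal, so $W$ is perfect. Mycielski's Theorem \cite[19.1]{Ke} gives a Cantor set in $W$ all of whose pairs of distinct points lie in $O$. The corresponding triods $\tau(T)$ are pairwise disjoint, contrary to Moore's Theorem. This proves the claim.

Applying the claim for all $n$, we get small closed sets $\mathcal{A}_m$, $m\in\N$, such that whenever $K_1\cup\dots\cup K_n$ contains a triod, some $K_i$ belongs to some $\mathcal{A}_m$. The Borel family $\mathcal{B}=\J\setminus\bigcup_m\mathcal{A}_m$ contains all arcs in $Z$ outside countably many arc components, and no finite union of its members contains a triod. Apply Lemma \ref{reflection} to $\mathcal{B}\subseteq\J$, with $R_n$ saying that $J\subseteq J_1\cup\dots\cup J_n$ and $N_n$ saying that $J_1\cup\dots\cup J_n$ contains a triod. The result is the desired lamination.
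\end{proof}

\section{Upper Bound}

For $H\subseteq\R^2$, let $\mathcal{S}_H$ be the $\sigma$-algebra on $H$ generated by the relatively Borel sets and the sets $\{x\in H:x\approx_Hg(x)\}$, where $g:\R^2\to\R^2$ is Borel.

\begin{theorem}\label{upper}
Let $H$ be an arbitrary subset of $\R^2$.
\begin{enumerate}[(a)]
\item There is an $\mathcal{S}_H$-measurable reduction of $\approx_H$ to $E_0$.
\item Every Borel equivalence relation $E$ with $E\leq_B{\approx_H}$ is essentially hyperfinite.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{envelope} to $H$, obtaining $\Lam$ and exceptional arc components $C_0,C_1,\dots$, and take $M$ from Proposition \ref{markers}. Put $H'=H\setminus\bigcup_iC_i$. Each arc component in $H'$ lies in a leaf, and either meets $M$ or is a singleton.

(a) Choose Borel maps $g_j$ such that $\{g_j(x):j\in\N\}=M\cap[x]_\sim$ whenever this set is nonempty, and $g_j(x)=x$ otherwise. Let $H_1$ be the set of $x\in H'$ such that $x\approx_Hg_j(x)\in M$ for some $j$, and let $m(x)=g_j(x)$ for the least such $j$. The sets $C_i$, $H_1$ and $H_2=H'\setminus H_1$ are invariant and belong to $\mathcal{S}_H$. On $H_2$, the relation is equality.

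Write ${\sim}|_M$ as an increasing union of finite Borel equivalence relations $F_n$, and let $\varphi$ be a Borel reduction of it to $E_0$. For $x\in H_1$, list $[m(x)]_{F_n}$ in lexicographic order, and let $r_n(x)$ be the position of its first element that is arc-connected to $x$ in $H$. If $x\approx_Hy$, then $m(x)F_nm(y)$ for all large $n$. So the sequence
$$\bigl(\varphi(m(x))_n,\ r_n(x)\bigr)_{n\in\N}$$
agrees eventually with that of $y$. Conversely, if the two sequences agree eventually, then $m(x)\sim m(y)$. For large $n$ the two lists then coincide, and one of their elements is arc-connected to both $x$ and $y$.

Fix a Borel reduction $\theta$ of equality on $\R^2$ to $E_0$, and define
$$\psi(x)_n=\begin{cases}(0,i)&x\in C_i,\\ (1,\varphi(m(x))_n,r_n(x))&x\in H_1,\\ (2,\theta(x)_n)&x\in H_2.\end{cases}$$
This is a reduction to eventual equality over a countable alphabet. It is $\mathcal{S}_H$-measurable, since the $k$-th element of $[g_j(x)]_{F_n}$ is a Borel function of $x$. Composing it with a Borel reduction to $E_0$ proves (a).

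(b) Let $f:X\to H$ be a Borel reduction. Each $f^{-1}(C_i)$ is empty or an $E$-class. By Theorem \ref{facts}(iii), we may therefore assume $f(X)\subseteq H'$.

Call a leaf \textit{circular} if it contains two distinct members of $\Lam$ with the same endpoints. Their union is then a simple closed curve and is the whole leaf. Let $O$ be the union of the circular leaves. A point $x$ lies in $O$ iff two distinct members of $\Lam$ join it to the same point of $M$. By the Lusin--Novikov Theorem, $O$ is Borel and $x\mapsto[x]_\sim$ is a Borel map from $O$ to $\K$. The set $f^{-1}(O)$ is $E$-invariant, so it suffices to treat two cases.

Suppose first that $f(X)\subseteq O$. We show that $E$ is smooth. If not, Theorem \ref{facts}(iv) gives a Borel reduction $h:2^\N\to H'\cap O$ of $E_0$ to $\approx_H$. The leaf of $h(\alpha)$ is $E_0$-invariant, so it equals a fixed leaf $\ell$ on a comeager Borel set. Only countably many arc components of $H'$ in $\ell$ are nondegenerate, and each has countable preimage under $h$. After these preimages are removed, $h$ itself is $E_0$-invariant. It is thus constant on a comeager set, which is absurd.

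Suppose now that $f(X)\cap O=\emptyset$. Distinct points $x\sim y$ outside $O$ are the endpoints of a unique $[x,y]\in\Lam$. Call an equivalence relation $F\subseteq{\sim}$ on $\R^2\setminus O$ \textit{convex} if $xFy$ and $z\in[x,y]$ imply $xFz$. Consider the analytic sets
$$P=\{(f(u),f(v)):(u,v)\in E\},\qquad N=\{(f(u),f(v)):(u,v)\notin E\}.$$
On $\R^2\setminus O$, the union of $\approx_{H'}$ and equality is a convex equivalence relation that contains $P$ and misses $N$. Apply Lemma \ref{reflection} in the space ${\sim}|_{\R^2\setminus O}$ to the union of $P$ and the diagonal, with the rules of symmetry, transitivity and convexity, and with $N_1=N$. We obtain a Borel convex equivalence relation $F$ that contains $P$ and misses $N$. So $f$ reduces $E$ to $F$.

Each nondegenerate $F$-class contains a member of $\Lam$, and so meets $M$ in a nonempty countable set. By the Lusin--Novikov Theorem, the $F$-saturation of $M\setminus O$ is Borel, and there $F$ is Borel reducible to $F|_{M\setminus O}$. The latter is hyperfinite, being contained in ${\sim}|_M$. Off this saturation, $F$ is equality. Hence $F$ and $E$ are essentially hyperfinite.
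\end{proof}

\section{Choice of Paths}\label{sec:paths}

To compute the complexity of $\approx_H$ and $\mathcal{S}_H$, we must look inside the exceptional components. Fix an arbitrary $H\subseteq\R^2$. For distinct $x,y\in H$, let $\delta(x,y)\in(0,\infty]$ be the infimum of the diameters of the arcs from $x$ to $y$ in $H$, and put $\delta(x,x)=0$. This \textit{arc metric} dominates the Euclidean metric, and paths in $H$ are $\delta$-continuous. Whenever $0<\delta(a,b)<\infty$, fix an arc $A(a,b)\subseteq H$ from $a$ to $b$ of diameter at most $2\delta(a,b)$. Put $A(a,a)=\{a\}$.

\textbf{Observations.} The set of centres of triods in $H$ is $\delta$-separable. Indeed, centres at mutual $\delta$-distance at least $\varepsilon$ carry pairwise disjoint triods of diameter less than $\varepsilon/2$, so there are only countably many of them. Let $K_0$ be the $\delta$-closure of this set in $H$. Then $H\setminus K_0$ contains no triod.

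Apply Proposition \ref{envelope} to $H\setminus K_0$ to obtain a Borel lamination $\Lam_0$. By Proposition \ref{markers}, applied to the lamination of all arcs in $H\setminus K_0$, each exceptional component is a point or a countable union of arcs. So it is $\delta$-separable. In countably many steps, we can now build a countable set $D\subseteq H$ whose $\delta$-closure $K$ in $H$ contains $K_0$, the exceptional components, and the $\sigma$-compact set
$$\Sigma=\bigcup\{A(a,b):a,b\in D,\ \delta(a,b)<\infty\}.$$
Put $\Lam=\{J\in\Lam_0:J\cap\Sigma=\emptyset\}$. This is a Borel lamination that contains every arc in $H\setminus K$, and its nondegenerate leaves miss $\Sigma$. From now on, leaves and the set $M$ of Proposition \ref{markers} refer to $\Lam$.

\begin{proposition}\label{core}
There are a Borel set $\Kh\supseteq K$ and Borel maps $a:\Kh\to D$ and $P:\Kh\to\K$ such that $P(k)$ is the image of a path from $a(k)$ to $k$ and $P(k)\subseteq\Sigma\cup\{k\}$.
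\end{proposition}
\begin{proof}
Let $\overline{D}$ be the completion of $(D,\delta)$, a Polish space. The inclusion of $D$ extends to a continuous map $\pi:\overline{D}\to\R^2$ whose range contains $K$. For $\xi\in\overline{D}$, let $a_n(\xi)$ be the first point of $D$, in a fixed enumeration, with $\delta(a_n(\xi),\xi)<2^{-n}$. The set
$$P_n(\xi)=\{\pi(\xi)\}\cup\bigcup_{m\geq n}A(a_m(\xi),a_{m+1}(\xi))$$
is the image of a path from $a_n(\xi)$ to $\pi(\xi)$, has diameter at most $2^{3-n}$, and is a Borel function of $\xi$. If $y=\pi(\xi)\in H$, then $P_n(\xi)\subseteq H$, so $\delta(a_n(\xi),y)\to0$. Thus a point of $H$ has at most one preimage.

Suppose that $y$ has three distinct preimages $\xi_1,\xi_2,\xi_3$. Then $y\notin H$. Choose $c_1,c_2,c_3\in D$ and a rational $r$ with $\delta(\xi_i,c_i)<r$ and $\delta(c_i,c_j)\geq2r$ for $i\neq j$. The sets $S_i=\{x\in H:\delta(x,c_i)<r\}$ are pairwise disjoint, and $P_n(\xi_i)\setminus\{y\}\subseteq S_i$ for large $n$. So $y$ is accessible from all three. There are countably many choices of $c_1,c_2,c_3,r$, so by Lemma \ref{three} there are only countably many such points $y$.

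Let $\Kh$ be the range of $\pi$ with these points removed. It contains $K$. By the Lusin--Novikov Theorem, it is Borel and $\pi$ has a Borel right inverse $s$ on it. Put $a=a_0\circ s$ and $P=P_0\circ s$.
\end{proof}

Call a leaf \textit{special} if it contains a member of $\Lam$ with an interior point in $\Kh$.

\begin{lemma}\label{special}
There are only countably many special leaves.
\end{lemma}
\begin{proof}
In each special leaf, choose a member of $\Lam$ and an interior point $v\in\Kh$ of it. Removing $v$ splits the arc into two halves. Let $S_1$ be the union of the first halves, let $S_2$ be the union of the second halves, and let $S_3=\Sigma$. These sets are pairwise disjoint and contain none of the chosen points. Each chosen point $v$ is accessible from $S_1$ and $S_2$, and also from $S_3$ by an arc in $P(v)$. Lemma \ref{three} applies.
\end{proof}

A \textit{tail} from $x$ to $k$ is an arc $J$ with endpoints $x$ and $k\in\Kh$ such that every arc in $J\setminus\{k\}$ belongs to $\Lam$. It is \textit{true} if $J\subseteq H$ and $J\cap K=\{k\}$. If $x\in H\setminus K$ is arc-connected to a point of $K$, then there is a true tail from $x$. To find it, follow an arc from $x$ until its first point in the $\delta$-closed set $K$.

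\begin{proposition}\label{tails}
The set of triples $(x,k,J)$ such that $J$ is a tail from $x$ to $k$ is Borel. It has a Borel subset that contains all true tails and has only countably many triples for each $x$. If the leaf of $x$ is not special, there are at most two tails from $x$.
\end{proposition}
\begin{proof}
Let $J$ be an arc from $x$ to $k\in\Kh$. For $1/n<|x-k|$, let $J_n$ be its subarc from $x$ to the first point in the closed disc of radius $1/n$ about $k$. This subarc is uniquely determined by a Borel condition, so it is a Borel function of $(x,k,J)$. The arcs $J_n$ increase to $J\setminus\{k\}$, so $J$ is a tail iff they all belong to $\Lam$. This proves the first assertion.

Consider three distinct tails from $x$. Short initial subarcs of them form a piece, so two of the tails, say $J$ and $J'$, have a common initial subarc. For all $n,m$, the arcs $J_n$ and $J'_m$ leave $x$ in the same direction in the piece $J_n\cup J'_m$, so one contains the other. Taking closures of the unions, we may assume that $J\subsetneq J'$. Then the end of $J$ is an interior point of $J'$ lying in $\Kh$. Hence the leaf of $x$ is special, and $J,J'$ are not both true and do not have the same end. This proves the last assertion. It also shows that from any point there are at most two true tails, and at most two tails with a given end.

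Let $Q$ be the set of ends of true tails that start in special leaves. Such a tail can be shortened to start at a point of $M$ in the same leaf. By Lemma \ref{special} there are countably many such starting points, so $Q$ is countable. The required subset consists of those $(x,k,J)$ for which $k\in Q$ or the leaf of $x$ is not special.
\end{proof}

\begin{theorem}\label{paths}
For every $H\subseteq\R^2$, there are Borel maps $\Gamma_n:\R^2\times\R^2\to\K$ such that each $\Gamma_n(x,y)$ is the image of a path from $x$ to $y$, and
$$x\approx_Hy\text{ iff }\Gamma_n(x,y)\subseteq H\text{ for some }n\in\N.$$
\end{theorem}
\begin{proof}
Call a triple \textit{admissible} if it belongs to the Borel subset in Proposition \ref{tails}, or has the form $(k,k,\{k\})$ with $k\in\Kh$. To a pair $(x,y)$ we associate the straight segment from $x$ to $y$, the members of $\Lam$ with endpoints $x,y$, and the sets
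$$J\cup P(k)\cup A(a(k),a(k'))\cup P(k')\cup J',$$
where $(x,k,J)$ and $(y,k',J')$ are admissible and $\delta(a(k),a(k'))<\infty$. Each of these is the image of a path from $x$ to $y$. By the Lusin--Novikov Theorem, they are enumerated by Borel maps $\Gamma_n$.

Suppose that $x\approx_Hy$. If $x=y$, the segment lies in $H$. If $x\neq y$ and their arc component misses $K$, any arc joining them in $H$ belongs to $\Lam$. Otherwise, choose admissible triples with $J,J'\subseteq H$ and $k,k'\in K$, using true tails for points outside $K$. Then $P(k),P(k')\subseteq H$, so $a(k)\approx_Ha(k')$. The displayed set is thus defined and lies in $H$.
\end{proof}

\begin{corollary}\label{cor}
Let $H\subseteq\R^2$ and $n\geq1$. If $H$ is $\boldsymbol{\Pi}^1_n$, then $\approx_H$ is $\boldsymbol{\Pi}^1_n$ and has a $\sigma(\boldsymbol{\Sigma}^1_n)$-measurable reduction to $E_0$. If $H$ is Borel, then $\approx_H$ is coanalytic, and it is essentially hyperfinite iff it is Borel iff it is analytic.
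\end{corollary}
\begin{proof}
If $H$ is $\boldsymbol{\Pi}^1_n$, then so is $\{A\in\K:A\subseteq H\}$. By Theorem \ref{paths}, so are $\approx_H$ and the generators of $\mathcal{S}_H$. Now apply Theorem \ref{upper} and Souslin's Theorem.
\end{proof}

For Polish $H$ the relation is analytic, so the corollary contains the theorems of \cite{DSR1} and \cite{U2}. It also shows that the arc components of a planar Borel set are Lebesgue measurable. By Silver's Theorem \cite[35.20]{Ke}, there are either countably many or perfectly many of them.

\section{Optimality}

Let $\Can\subseteq[-\frac12,\frac12]$ be a Cantor set. Fix disjoint coanalytic sets $A_+,A_-\subseteq\Can$ that no Borel set separates, with $A_+$ complete coanalytic \cite[35.A]{Ke}. Choose $G_\delta$ sets $G_\pm\subseteq\Can\times(0,1)$ projecting onto $\Can\setminus A_\pm$. Consider the \textit{lens} $\{(s,t):|s|+|t|\leq1\}$, with \textit{poles} $(\pm1,0)$ and \textit{meridians} $\gamma_c=\{(s,c(1-|s|)):|s|\leq1\}$ for $c\in\Can$. The set
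$$W=\bigcup_{c\in\Can}\gamma_c\ \setminus\ \bigl\{(\pm s,c(1-s)):(c,s)\in G_\pm\bigr\}$$
is $\sigma$-compact and contains no entire meridian. We have $(0,c)\approx_W(\pm1,0)$ iff $c\in A_\pm$. So $\approx_W$ is complete coanalytic, and it is not Borel reducible to any Borel equivalence relation.

The dimension is essential in Corollary \ref{cor}. Given a $\boldsymbol{\Sigma}^1_2$ set $S\subseteq\Can$, choose a $\sigma$-compact $F\subseteq\Can^2\times(0,1)$ such that $c\in S$ iff $\{(c,z)\}\times(0,1)\subseteq F$ for some $z\in\Can$. In the $\sigma$-compact set
$$(\R^2\times\{0\})\cup\{(c,0,1):c\in\Can\}\cup\{(c,(1-t)z,t):(c,z,t)\in F\},$$
the point $(c,0,1)$ is arc-connected to the origin iff $c\in S$.

We now show that no planar relation can play the role that $E_0$ plays for Polish sets. Let $G(H)$ be the graph whose vertices are the arc components of $H$, two distinct components being adjacent if no Borel subset of $\R^2$ contains one and misses the other.

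\begin{proposition}\label{planar}
For every $H\subseteq\R^2$, the graph $G(H)$ has countably many non-isolated vertices, and all its finite subgraphs are planar.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:paths}. By Proposition \ref{markers}, every arc component of $H\setminus K$ is $\sigma$-compact. So the components of $H$ that miss $K$ are isolated vertices. The others meet $D$, so there are countably many. For such a component $C$, put $\widehat{C}=\{k\in\Kh:a(k)\in C\}$. These Borel sets are pairwise disjoint, and $\widehat{C}\cap H=C\cap\Kh$. They are arc-connected: any two points of $D\cap C$ are joined in $\Sigma\cap C\subseteq\widehat{C}$, and an arc in $P(k)$ from $a(k)$ to $k\in\widehat{C}$ lies in $(\Sigma\cap C)\cup\{k\}$.

Say that a leaf \textit{links} $C$ and $C'$ if it contains a point outside $\Kh$ with a tail ending in $\widehat{C}$ and a tail ending in $\widehat{C'}$. We claim that adjacent components are linked by uncountably many leaves. Otherwise, let $U$ be the union of the countably many leaves that link them or are special, and put
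$$B=\widehat{C}\ \cup\ \{x\notin\Kh\cup U:\text{some tail from $x$ ends in }\widehat{C}\}\ \cup\ \bigl((C\setminus K)\cap U\bigr).$$
The second set is Borel by Proposition \ref{tails} and the Lusin--Novikov Theorem. Each point of the third set has a true tail, so its arc component in $H\setminus K$ meets the countable set $M\cap U$. The third set is therefore a countable union of arc components of $H\setminus K$, and is $\sigma$-compact. Every point of $C\setminus K$ has a tail ending in $\widehat{C}$, and likewise for $C'$. It follows that $C\subseteq B$ and $C'\cap B=\emptyset$, a contradiction.

If a non-special leaf $\ell$ links $C$ and $C'$, the union of the two tails contains an arc from $\widehat{C}$ to $\widehat{C'}$ whose interior lies in $\ell\setminus\Kh$. Given finitely many edges of $G(H)$, choose such arcs in distinct leaves. In each relevant $\widehat{C}$, choose a finite topological tree containing the ends of these arcs that lie in $\widehat{C}$. The arcs and trees form a finite plane graph that contracts onto the graph formed by the given edges.
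\end{proof}

\begin{proposition}\label{realize}
Every countable planar graph $G$ without isolated vertices is isomorphic to a subgraph of $G(Y)$ for some $\sigma$-compact $Y\subseteq\R^2$.
\end{proposition}
\begin{proof}
Draw $G$ in the plane. We thicken its edges one at a time into copies of the lens, with poles at the vertices. By the Schoenflies Theorem, the next edge is $[-1,1]\times\{0\}$ in suitable topological coordinates. Choose a continuous $w:[-1,1]\to[0,\infty)$, vanishing exactly at $\pm1$, such that $V=\{(s,t):|s|<1,\ |t|<2w(s)\}$ misses the finitely many earlier lenses. Move the rest of the drawing by the map that is the identity outside $V$ and is $(s,t)\mapsto(s,\,t/2+w(s)\operatorname{sgn}t)$ on $V$. This map is continuous and injective off the interior of the edge. It frees the region $|t|\leq w(s)$, which we take as the new lens.

Lenses are never moved again. So we obtain a lens for each edge $e$, and two lenses meet only at common vertices. Put a copy $W_e$ of $W$ in the lens of $e$, and let $Y=\bigcup_eW_e$.

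The set $W_e$ without its poles is open in $Y$. Suppose that an arc in $Y$ joins two vertices. It contains a point that is not a vertex, say in $W_e$. The maximal open subarc around this point inside $W_e$ without its poles has the two poles as its ends. So $W_e$ contains an entire meridian, which is false. Thus distinct vertices lie in distinct arc components of $Y$. The components of the two ends of $e$ contain the copies of $\{0\}\times A_+$ and $\{0\}\times A_-$, so they are adjacent in $G(Y)$.
\end{proof}

Pach \cite{Pa} proved that there is no universal countable planar graph. We use the following form of this result: a countable graph that contains every countable planar graph as a subgraph contains a subdivision of $K_5$ \cite[Theorem 1.1]{HM}.

\begin{theorem}\label{nomax}
There is no set $H\subseteq\R^2$ such that ${\approx_Y}\leq_B{\approx_H}$ for every $\sigma$-compact $Y\subseteq\R^2$.
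\end{theorem}
\begin{proof}
A Borel reduction of $\approx_Y$ to $\approx_H$ induces an injection on arc components. This injection preserves adjacency, since the preimage of a separating Borel set is a separating Borel set. Suppose that $H$ is as in the statement. By Proposition \ref{realize}, the non-isolated vertices of $G(H)$, together with countably many new isolated vertices, form a graph that contains every countable planar graph. By Proposition \ref{planar}, this graph is countable and contains no subdivision of $K_5$. This contradicts Pach's theorem.
\end{proof}

\end{document}
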